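\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Optimal vertex partitions of $(C_3,C_4,C_6)$-free planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $(0,k)$-colorable if it has an independent set whose removal leaves maximum degree at most $k$.
We prove that planar graphs without cycles of length $3$, $4$, and $6$ are $(0,4)$-colorable. This improves the bound $6$ of Dross and Ochem and is best possible.
We also prove that planar graphs with girth at least $7$ are $(0,3)$-colorable, which is again best possible and answers a question of Montassier and Ochem.
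\end{abstract}

\section{Introduction}\label{sec:intro}
A $(k_1,k_2)$-coloring of a graph splits its vertices into two parts that induce subgraphs of maximum degree at most $k_1$ and at most $k_2$, respectively.
Let $\mathcal C$ be the class of planar graphs with no cycle of length $3$, $4$, or $6$.
Choi, Liu, and Oum~\cite{CLO} showed that if forbidding some cycle lengths makes all planar graphs $(0,k)$-colorable for a constant $k$, then these lengths include either all odd lengths or $3$, $4$, and $6$. They also showed that the graphs in $\mathcal C$ are $(0,45)$-colorable.
The best bounds that we know of are the following.
\begin{itemize}
\item Dross and Ochem~\cite{DO} proved that the graphs in $\mathcal C$ are $(0,6)$-colorable, and constructed one that is not $(0,3)$-colorable.
\item Borodin and Kostochka~\cite{BK} proved that planar graphs with girth at least $7$, which form a subclass of $\mathcal C$, are $(0,4)$-colorable. Montassier and Ochem~\cite{MO} constructed one that is not $(0,2)$-colorable, and asked whether they are all $(0,3)$-colorable.
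\end{itemize}

We close both gaps, in Sections~\ref{sec:main} and~\ref{sec:girth} respectively.

\begin{theorem}\label{t:main}
Every graph in $\mathcal C$ is $(0,4)$-colorable.
\end{theorem}

\begin{theorem}\label{t:girth}
Every planar graph with girth at least $7$ is $(0,3)$-colorable.
\end{theorem}

Both theorems are optimal by the constructions above.
Dross and Ochem~\cite{DO} also proved that, for each $k\ge1$, the $(0,k)$-colorability problem on $\mathcal C$ is NP-complete as soon as it has a negative instance. Its complexity is now known for every $k$.

\begin{corollary}
On the class $\mathcal C$, the $(0,k)$-colorability problem is NP-complete for $1\le k\le3$ and has only positive instances for $k\ge4$.
\end{corollary}

As reported in~\cite{SPN}, Sittitrai and Pimpasalee proved that the graphs in $\mathcal C$ are $(3,3)$-colorable and conjectured that they are $(k_1,k_2)$-colorable whenever $k_1+k_2\ge6$. The case $(2,4)$ is proved in~\cite{SPN}. Theorem~\ref{t:main} covers every case other than $(3,3)$, and thus completes the proof of this conjecture.

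Our proofs do not use a minimal counterexample. We build independent sets greedily according to scores on the vertices. Brouwer's theorem provides scores for which every vertex of some set $R$ fails for some way of breaking ties, while there are fewer than $|R|$ independent ties. Discharging then shows that more ties would be needed.
The use of a fixed-point theorem is inspired by the topological proof of Hall-type theorems by Aharoni and Haxell~\cite{AH}. Our special faces and wheels are adapted from the special faces and special configurations of~\cite{DO}.

All graphs are finite and simple. For a set $R$ of vertices, $N[R]$ consists of the vertices of $R$ and their neighbors, and an \emph{$R$-neighbor} is a neighbor that lies in $R$.

\section{Proof of Theorem~\ref{t:main}}\label{sec:main}
Let $k\ge1$, and let $G=(V,E)$ be a graph in $\mathcal C$ that is not $(0,k)$-colorable. We keep $k$ arbitrary at first, since Section~\ref{sec:girth} uses the same construction with $k=3$.
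A closed walk of positive length is \emph{reduced} if no two cyclically consecutive steps use the same edge.

\begin{lemma}\label{l:short}
Two distinct vertices of $G$ have at most one common neighbor and are joined by at most one path of length $3$. In particular, a path of length $2$ lies on at most one $5$-cycle. Every reduced closed walk of length at most $6$ is a $5$-cycle.
\end{lemma}

\begin{proof}
Two common neighbors give a $4$-cycle. Two paths of length $3$ with the same ends give a $6$-cycle if they are internally disjoint, and a cycle of length at most $4$ otherwise.
A reduced closed walk that repeats a vertex splits into two closed walks, each containing a cycle, so it has length at least $10$. Any other reduced closed walk is a cycle.
\end{proof}

Let $R\subseteq V$. An \emph{$R$-wheel} is a subgraph with ten distinct vertices $z,v_i,x_i,y_i$ and the edges $zv_i$, $v_ix_i$, $x_iy_i$, $y_iv_{i+1}$, where $i\in\mathbb Z/3\mathbb Z$, that satisfies the following conditions. See Figure~\ref{fig}, right.
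\begin{itemize}
\item The $v_i$'s are in $R$ and the seven other vertices are not.
\item The vertex $z$ has exactly three neighbors in $N[R]$, and each $x_i$ and each $y_i$ has exactly one $R$-neighbor.
\item For every $i$, at least one of $x_i$ and $y_i$ has exactly two neighbors in $N[R]$. Such a vertex is called \emph{private}.
\end{itemize}
We call $z$ the \emph{center} and the edges $x_iy_i$ the \emph{links}. Reversing the cyclic order of a wheel exchanges the roles of the $x_i$'s and the $y_i$'s.
By Lemma~\ref{l:short}, an $R$-wheel is determined by its center, and also by any one of its links. Hence a private vertex of an $R$-wheel lies on no link of another $R$-wheel.

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[rv/.style={circle,draw,fill=white,inner sep=2.5pt},
xv/.style={circle,draw,fill=black,inner sep=1pt}]
\node[xv,label=above:$z$] (a) at (-5,1) {};
\node[rv,label=left:$u$] (b) at (-6,0) {};
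\node[rv,label=right:$v$] (c) at (-4,0) {};
\node[xv,label=below:$y$] (d) at (-5.5,-1) {};
\node[xv,label=below:$x$] (e) at (-4.5,-1) {};
\draw (a)--(b)--(d)--(e)--(c)--(a);
\node[xv,label=below:$z$] (z) at (0,0) {};
\node[rv,label=above:$v_0$] (v0) at (90:1) {};
\node[rv,label=210:$v_1$] (v1) at (210:1) {};
\node[rv,label=330:$v_2$] (v2) at (330:1) {};
\node[xv,label=left:$x_0$] (x0) at (128:1.7) {};
\node[xv,label=left:$y_0$] (y0) at (172:1.7) {};
\node[xv,label=below:$x_1$] (x1) at (248:1.7) {};
\node[xv,label=below:$y_1$] (y1) at (292:1.7) {};
\node[xv,label=right:$x_2$] (x2) at (8:1.7) {};
\node[xv,label=right:$y_2$] (y2) at (52:1.7) {};
\draw (z)--(v0) (z)--(v1) (z)--(v2);
\draw (v0)--(x0)--(y0)--(v1)--(x1)--(y1)--(v2)--(x2)--(y2)--(v0);
\end{tikzpicture}
\caption{On the left, a special face with apex $z$ and base $xy$. On the right, an $R$-wheel. The white vertices are those of $R$.\label{fig}}
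\end{center}
\end{figure}

A set $T$ of edges of $G[N[R]]$ is \emph{$R$-admissible} if it forms a forest and every $R$-wheel has a private vertex incident with no edge of $T$.
Given a function $s$ on $V$, an edge $xy$ is \emph{tied} if $s(x)=s(y)$.

\begin{lemma}\label{l:fix}
There exist a non-empty set $R\subseteq V$, a function $s\colon V\to[0,\infty)$, and independent sets $I_v$ for $v\in R$, with the following properties.
\begin{enumerate}
\item[(a)] We have $s(z)>0$ if and only if $z\in N[R]$. Every $z\in N[R]\setminus R$ has an $R$-neighbor $v$ with $s(v)>s(z)$.
\item[(b)] For every $v\in R$, the set $I_v$ avoids $v$ and at least $k+1$ neighbors of $v$, and every $z\notin I_v$ has a neighbor $w\in I_v$ with $s(w)\ge s(z)$.
\item[(c)] If an $R$-wheel satisfies $s(x_i)\ge s(y_i)$ for all $i$, then its three links are tied and $s(z)<s(v_i)$ for all $i$.
\item[(d)] Every $R$-admissible set of tied edges has size at most $|R|-1$.
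\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta=\{t\in[0,1]^V:\sum_v t_v=1\}$. We construct functions $s_t$, depending continuously on $t\in\Delta$, such that (a), (c), and (d) hold whenever $s=s_t$ and $R$ is the support of $t$. We then choose $t$ so that (b) holds.

For non-empty $Q\subseteq V$, let $L_Q$ be the vector space of functions $c\colon V\to\mathbb R$ that vanish outside $N[Q]$ and satisfy
\begin{equation}\label{e:wheel}
\sum_i\bigl(c(x_i)-c(y_i)\bigr)=0
\end{equation}
for every $Q$-wheel. Let $U_Q$ be the set of $c\in L_Q$ such that $0<c<1$ on $N[Q]$. It is open in $L_Q$, and it contains the function equal to $\frac12$ on $N[Q]$. Given a function $c_Q\in U_Q$ for each $Q$, to be chosen below, set
\begin{align*}
\beta_t(z)&=\max\bigl(\{9t_z\}\cup\{t_v: vz\in E\}\bigr),\\
\lambda_Q(t)&=\max\Bigl(0,\ \min_{v\in Q}t_v-2\max_{v\notin Q}t_v\Bigr),\\
s_t(z)&=\beta_t(z)\cdot 2^{\sum_Q\lambda_Q(t)c_Q(z)},
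\end{align*}
where a maximum over the empty set is $0$.
If $\lambda_Q(t)>0$, then $Q$ is contained in the support of $t$. The open intervals $(\max_{v\notin Q}t_v,\min_{v\in Q}t_v)$ associated with these sets $Q$ are pairwise disjoint subsets of $[0,1]$. Thus $\sum_Q\lambda_Q(t)\le1$, and $\beta_t\le s_t\le2\beta_t$.

\medskip\noindent\emph{Property (a).}
Let $R$ be the support of $t$. The support of $\beta_t$ is $N[R]$. If $z\in N[R]\setminus R$, then $\beta_t(z)=t_v$ for some $R$-neighbor $v$ of $z$, and $s_t(z)\le2t_v<9t_v\le s_t(v)$.

\medskip\noindent\emph{Property (c).}
In an $R$-wheel, $\beta_t(x_i)=t_{v_i}$ and $\beta_t(y_i)=t_{v_{i+1}}$. So the hypothesis of (c) gives $t_{v_{i+1}}\le2t_{v_i}$ for all $i$. It follows that
$s_t(z)\le2\max_jt_{v_j}\le8t_{v_i}<s_t(v_i)$.
It also follows that every $Q$ with $\lambda_Q(t)>0$ contains all the $v_i$'s or none of them.
In the first case our wheel is a $Q$-wheel, since $Q\subseteq R$. In the second case $c_Q$ vanishes on the $x_i$'s and the $y_i$'s. In both cases $c_Q$ satisfies~\eqref{e:wheel}. Therefore $\prod_is_t(x_i)=\prod_is_t(y_i)$, and the three links are tied.

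\medskip\noindent\emph{Property (d).}
We choose the functions $c_R$ by increasing size of $R$. Let $T$ be an $R$-admissible set with exactly $|R|$ edges. Orient its edges arbitrarily, and for a function $c$ on $N[R]$, let $D_Tc\in\mathbb R^T$ be the vector of the differences of $c$ along these edges.

The linear map $D_T\colon L_R\to\mathbb R^T$ is onto. Indeed, since $T$ is a forest, any prescribed differences are attained by some function on $N[R]$. We then enforce~\eqref{e:wheel} for each $R$-wheel by changing the value at a private vertex incident with no edge of $T$. This affects neither the differences along $T$ nor the equations of the other wheels.

If $t$ has support $R$, then $\lambda_R(t)>0$, and all the edges of $T$ are tied for $s_t$ if and only if
\[
D_Tc_R=-\frac1{\lambda_R(t)}\,D_T\Bigl(\log_2\beta_t+\sum_{\emptyset\ne Q\subsetneq R}\lambda_Q(t)c_Q\Bigr).
\]
The right-hand side does not depend on $c_R$. It is a locally Lipschitz function of $t$, which ranges over an open simplex of dimension $|R|-1$. So its image has measure zero in $\mathbb R^T$. Since $D_T$ is onto, the preimage of this image has measure zero in $L_R$. There are finitely many sets $T$, so we can choose $c_R\in U_R$ outside all these preimages. As subsets of admissible sets are admissible, (d) follows.

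\medskip\noindent\emph{Property (b).}
For $v\in V$, let $A_v$ be the set of $t\in\Delta$ for which there is an independent set $I_v$ as in (b), with $s=s_t$. The set $A_v$ is closed, since it is a finite union of sets defined by weak inequalities between continuous functions.

These sets cover $\Delta$. To see this, scan the vertices by non-increasing value of $s_t$, and select each vertex that has no neighbor already selected. This gives an independent set $I$ such that every $z\notin I$ has a neighbor $w\in I$ with $s_t(w)\ge s_t(z)$. Since $G$ is not $(0,k)$-colorable, some $v\notin I$ has at least $k+1$ neighbors outside $I$, and then $t\in A_v$.

We conclude with a standard argument. For $\varepsilon>0$, let $h_v(t)=\max(0,\varepsilon-\operatorname{dist}(t,A_v))$, with $h_v=0$ if $A_v$ is empty. By Brouwer's theorem, the continuous map $t\mapsto\bigl(h_v(t)/\sum_uh_u(t)\bigr)_{v\in V}$ has a fixed point $t^\varepsilon\in\Delta$. If $t^\varepsilon_v>0$, then $\operatorname{dist}(t^\varepsilon,A_v)<\varepsilon$. Let $t$ be a limit point of $t^\varepsilon$ as $\varepsilon\to0$. Then $t\in A_v$ for every $v$ in the support of $t$, as required.
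\end{proof}

We fix $R$, $s$, and the sets $I_v$ given by Lemma~\ref{l:fix}, and we refer to their properties as (a)--(d). Let $n=|R|$. For each $v\in R$, we use (b) to choose $k+2$ distinct ordered pairs $(v,z)$ with $vz\in E$, called \emph{arcs}.
\begin{itemize}
\item One arc is \emph{dominating}: it satisfies $z\in I_v$ and $s(z)\ge s(v)$.
\item The other $k+1$ arcs are \emph{blocked}: they satisfy $z\notin I_v$. For each of them we choose a \emph{blocker}, that is, a neighbor $w\in I_v$ of $z$ with $s(w)\ge s(z)$. Note that $w\ne v$, and that $w\in N[R]$ by (a).
\end{itemize}
We say that the arc $(v,z)$ \emph{enters} $z$.

Let $H$ be obtained from $G[N[R]]$ by deleting the vertices outside $R$ that have degree $1$ in this graph, and let $X=V(H)\setminus R$. The only neighbor in $N[R]$ of a deleted vertex lies in $R$ and has a larger value of $s$. Hence a deleted vertex is not a blocker and is entered by no arc. So the vertices of $R$ have degree at least $k+2$ in $H$. The vertices of $X$ keep all their neighbors in $N[R]$ and have degree at least $2$.

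From now on, degrees and faces are those of $H$, and each component of $H$ is viewed as a plane graph of its own. Every facial walk is reduced. We write $d(z)$ for the degree of a vertex $z$ and $d(f)$ for the length of a face $f$. An \emph{$R$-edge} has both ends in $R$, and an \emph{$X$-edge} has both ends in $X$.

A \emph{corner} is an occurrence of a vertex on a facial walk. A corner at a vertex of $X$ has \emph{type $j$} if exactly $j$ of its two neighbors along the walk are in $R$. For $z\in X$, let $p(z)\ge1$ be the number of $R$-neighbors of $z$, and let $2g(z)$ be the number of corners of type $1$ at $z$, which is even. Then $z$ has $p(z)-g(z)$ corners of type $2$ and $d(z)-p(z)-g(z)$ corners of type $0$. We call $z$ \emph{thin} if $p(z)=1$, in which case $g(z)=1$, and \emph{thick} otherwise.

The \emph{sides} of a face $f$ are its corners of type $2$ and the occurrences of $R$-edges and $X$-edges on its walk. Let $\ell(f)$ be the number of sides of $f$. If the walk meets $R$, then its corners at vertices of $R$ cut it into \emph{segments}. A segment of length at most $3$ has one side, and a segment of length $j\ge3$ has $j-2$ sides and $j-3$ corners of type $0$. Thus, whether or not the walk meets $R$, the number $\ell(f)$ counts the corners of $f$ that are at vertices of $R$ or have type $0$. Also, $d(f)\le3\ell(f)$.

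A \emph{special face} is a $5$-face $uzvxy$ with $u,v\in R$ and $z,x,y\in X$. Its \emph{apex} is $z$ and its \emph{base} is $xy$. See Figure~\ref{fig}, left. An edge is a \emph{base} if it is the base of some special face. By Lemma~\ref{l:short}, the faces with $\ell(f)\le2$ are exactly the special faces, and they have $\ell(f)=2$.

We need three more definitions for a vertex $z\in X$.
\begin{itemize}
\item It is \emph{level} if it has an $R$-neighbor $v$ with $s(v)=s(z)$. By (a), level vertices are thick.
\item If $z$ is not level, $p(z)\le2$, and some arc entering $z$ has its blocker in $X$, then we choose one such blocker $w$ and say that $z$ \emph{points to} $w$. Note that $s(w)\ge s(z)$.
\item It is \emph{locked} if it has exactly two $R$-neighbors $u$ and $v$, and they satisfy $u\in I_v$ and $v\in I_u$.
\end{itemize}

\begin{lemma}\label{l:point}
\leavevmode
\begin{enumerate}
\item[(i)] If an arc enters a thin vertex $y$, then it is blocked and $y$ points to its blocker.
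\item[(ii)] If $p(z)=2$ and two arcs enter $z$, then $z$ is level, or points to a vertex, or is locked.
\item[(iii)] If $uzvxy$ is a special face and $x$ is the blocker of an arc $(u,y)$, then $z$ is not locked.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the arc is not dominating by (a), and its blocker is not the only $R$-neighbor of $y$.

For (ii), suppose that $z$ is not level and points to no vertex. Let $u$ and $v$ be its $R$-neighbors, with $s(u)>s(z)$. The arc $(u,z)$ is blocked, and its blocker must be $v$. So $v\in I_u$, and $s(v)>s(z)$ since $z$ is not level. Then, in the same way, $u\in I_v$.

For (iii), we have $x\in I_u$, and thus $v\notin I_u$.
\end{proof}

For the rest of this section we take $k=4$. So there are $6n$ arcs, and the vertices of $R$ have degree at least $6$. By \emph{wheel} we mean $R$-wheel; every wheel is a subgraph of $H$.

In a wheel, we say that $v_i$ \emph{uses} the link $x_iy_i$ if $x_i$ points to $y_i$, and that $v_{i+1}$ uses it if $y_i$ points to $x_i$. If $v_i$ uses the link that joins it to $v_j$, then a neighbor of $v_j$ is in $I_{v_i}$. Therefore:
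\begin{equation}\label{e:use}
\text{if $v_i$ uses the link joining it to $v_j$, then $v_j$ is not a blocker of $(v_i,z)$.}
\end{equation}
A wheel is \emph{balanced} if its three links are tied. Let $T$ consist of the following edges:
\begin{enumerate}
\item[(T1)] for each level vertex, one tied edge joining it to $R$;
\item[(T2)] each $X$-edge whose ends point to each other, unless it is a link of a balanced wheel;
\item[(T3)] one link of each balanced wheel.
\end{enumerate}

\begin{lemma}\label{l:T}
We have $|T|\le n-1$.
\end{lemma}

\begin{proof}
All the edges of $T$ are tied, so by (d) it suffices to show that $T$ is $R$-admissible.
A wheel with two tied links satisfies the hypothesis of (c) for one of its two cyclic orders, so it is balanced. Hence every wheel has at most one link in $T$. A private vertex on another link is incident with no edge of $T$, because its edge to $R$ is not tied.

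Each edge in (T1) or (T3) has an end of degree $1$ in $T$, namely the level vertex or a private vertex. The edges in (T2) form a matching. Thus $T$ is a forest.
\end{proof}

We now define the initial weights. Every face $f$ and every $z\in X$ get
\begin{equation}\label{e:weights}
\omega(f)=\tfrac52\bigl(\ell(f)-2\bigr)\qquad\text{and}\qquad\omega(z)=\tfrac52\bigl(p(z)+g(z)-2\bigr).
\end{equation}
Edges and arcs start with weight $0$. In addition, each edge of $T$ provides a \emph{bonus} of $1$. The bonus goes to the level vertex for (T1), to the edge itself for (T2), and to the center of the wheel for (T3).

A base is \emph{spare} if it has a thick end, or if both its ends have degree at least $3$, or if neither end points to the other. The weights are moved in five steps.
\begin{enumerate}
\item Every non-special face $f$ makes one payment for each of its sides.
\begin{itemize}
\item For an $R$-edge, it gives $1$ to this edge.
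\item For a corner of type $2$ at $z$, it gives $\frac12$ to $z$ if $d(f)=5$ and $z$ is not locked, and it gives $1$ to $z$ otherwise.
\item For an occurrence of an $X$-edge $e$, consider the two corners of $f$ at its ends. The face gives $\frac12$ to $e$ if $e$ is not a base or if one of these corners is a corner of type $1$ at a thick vertex. It gives $\frac32$ if $e$ is a base and both corners have type $0$. It gives $1$ in all other cases.
\end{itemize}
\item For each of its corners of type $1$, a thick vertex gives $\frac12$ to the $X$-edge of this corner.
\item If $z$ points to $w$, then the edge $zw$ gives $1$ to $z$ if $z$ is thin, and $\frac12$ if $z$ is thick.
\item For each special face with apex $z$ and base $e$, the edge $e$ gives $1$ to $z$ if $z$ is locked, and it gives $\frac12$ to $z$ if $p(z)=3$ and $e$ is spare.
\item Each arc $(v,z)$ receives $1$, from the vertex $z$ if $z\in X$ and from the edge $vz$ if $z\in R$.
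\end{enumerate}
Let $\omega'$ denote the final weight, bonuses included. Every $R$-edge receives $2$ and gives at most $2$, so its final weight is non-negative.

\begin{lemma}\label{l:edges}
Every $X$-edge $e$ receives at least $1$ in Steps~1 and~2. If $e$ is not a link of a balanced wheel, then $\omega'(e)\ge0$.
\end{lemma}

\begin{proof}
If the ends of $e$ point to each other and $e$ is not a link of a balanced wheel, then the bonus of $e$ covers one of its two payments in Step~3. So, for the second assertion, we count at most one payment in Step~3.
\begin{itemize}
\item Suppose that $e$ is not a base. It receives $\frac12$ twice in Step~1 and gives at most $1$.

\item Suppose that $e$ is the base of exactly one special face. Its other occurrence brings it at least $1$, either from the face alone or from the face and a corner at a thick end. If $e$ has a thick end, then the corner of the special face at this end brings $\frac12$ more. If both ends are thin and have degree at least $3$, then the corners at the ends of the other occurrence have type $0$, and $e$ receives $\frac32$ in Step~1.

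If neither end points to the other, then $e$ gives at most $1$. If a thin end points to the other end, then the apex is not locked by Lemma~\ref{l:point}(iii). So $e$ gives $1$, and it gives a further $\frac12$ only if it is spare, in which case it has received at least $\frac32$. Otherwise a thick end points to the other end, and $e$ receives at least $\frac32$ and gives at most $\frac12+1$.

\item Suppose that $e=xy$ is the base of two special faces. They have different boundaries, since otherwise their vertices in $R$ would have degree $2$. By Lemma~\ref{l:short}, they contain different $R$-neighbors of $y$, and different $R$-neighbors of $x$. So both ends are thick and $e$ receives $2$ in Step~2.

If neither end points to the other, then $e$ gives at most $2$. Otherwise, say $y$ points to $x$. Then $p(y)=2$ and $x$ is the blocker of an arc $(u,y)$. The path $uyx$ lies on one of the two special faces, whose apex is not locked by Lemma~\ref{l:point}(iii). So $e$ gives at most $\frac12+\frac12+1=2$.\qedhere
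\end{itemize}
\end{proof}

\begin{lemma}\label{l:vertices}
If $z\in X$ is not the center of a balanced wheel, then $\omega'(z)\ge0$.
\end{lemma}

\begin{proof}
Write $p=p(z)$ and $g=g(z)$. A thin vertex has initial weight $0$, and if an arc enters it, then it receives $1$ in Step~3 by Lemma~\ref{l:point}(i).

Let $z$ be thick. Its initial weight minus its payments in Step~2 is $\frac52(p-2)+\frac32g$, and it gives at most $p$ in Step~5. The first quantity is at least $p$ except in the following three cases.
\begin{itemize}
\item Suppose that $(p,g)=(2,0)$, so that $d(z)=2$. If both corners at $z$ were on $5$-faces, then these faces would have the same boundary by Lemma~\ref{l:short}, and the neighbors of $z$ would have degree $2$. So $z$ receives at least $1$ in Step~1. If two arcs enter $z$, then $z$ is level or locked by Lemma~\ref{l:point}(ii). In the first case it has a bonus. In the second case it receives $1$ for each of its two corners, in Step~1 or Step~4.

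\item Suppose that $(p,g)=(2,1)$. Then $z$ has $\frac32$, and it needs $\frac12$ more only if two arcs enter it. By Lemma~\ref{l:point}(ii), it then has a bonus, or receives $\frac12$ in Step~3, or is locked and receives $1$ for its corner of type $2$.

\item Suppose that $(p,g)=(3,0)$, so that $d(z)=3$. Then $z$ has $\frac52$, and we are done unless three arcs enter $z$ and $z$ receives nothing. In that case, $z$ is not level and is the apex of three special faces $zv_ix_iy_iv_{i+1}$, none of whose bases is spare. So the $x_i$'s and $y_i$'s are thin, and each base has an end of degree $2$. Moreover $x_i\ne y_{i-1}$ by Lemma~\ref{l:short}. Hence the three faces form a wheel with center $z$. As no base is spare, every link is used.

If each $v_i$ uses at most one link, then the three links are used in the same cyclic direction. By (c) the wheel is balanced, contrary to our assumption.

So we can rename the $v_i$'s as $u,v,w$ in such a way that $u$ uses both its links and $v$ uses the link joining it to $w$. By~\eqref{e:use}, the arc $(u,z)$ has no possible blocker. So it is dominating, and $s(u)<s(z)$ since $z$ is not level. Now neither $u$ nor $w$ can be a blocker of $(v,z)$, so $s(v)<s(z)$ for the same reason. Finally, neither $u$ nor $v$ can be a blocker of $(w,z)$, so $s(w)<s(z)$. This contradicts (a).\qedhere
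\end{itemize}
\end{proof}

\begin{lemma}\label{l:wheels}
In a balanced wheel, the final weights of the center and of the three links have a non-negative sum.
\end{lemma}

\begin{proof}
The center $z$ has initial weight $\frac52$ and a bonus, and each link receives at least $1$ by Lemma~\ref{l:edges}. This makes at least $\frac{13}2$.
A special face with base $x_iy_i$ contains $v_i$ and $v_{i+1}$, so its apex is $z$. Hence the only weight that leaves the center and the links is $1$ for each use of a link and $1$ for each arc entering $z$.

By (c), no dominating arc enters $z$. So by~\eqref{e:use}, if $v_i$ uses both its links, then $(v_i,z)$ is not an arc. Thus each $v_i$ accounts for at most $2$, and at most $6$ leaves in total.
\end{proof}

\begin{lemma}\label{l:faces}
Every face $f$ satisfies $\omega'(f)\ge0$.
\end{lemma}

\begin{proof}
A special face has weight $0$ and gives nothing. Let $f$ be non-special, so that $\ell(f)\ge3$. Call a side \emph{heavy} if $f$ pays $\frac32$ for it. In a segment, the first and the last $X$-edge are not heavy.

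If $\ell(f)\ge5$, then $\omega(f)\ge\frac32\ell(f)$ and we are done. If $\ell(f)\le4$, then the walk of $f$ meets $R$, since otherwise $d(f)=\ell(f)\le4$. If $\ell(f)=4$, then at most two sides are heavy, and $f$ gives at most $5=\omega(f)$.

It remains to treat $\ell(f)=3$, where $\omega(f)=\frac52$. We first observe the following.
\begin{itemize}
\item[$(*)$] If $d(f)=5$ and $f$ contains a path $uyx$ with $u\in R$ and $x,y\in X$, then $f$ gives $\frac12$ to $yx$.
\end{itemize}
Indeed, otherwise $yx$ is a base and $y$ is thin. Then the path $uyx$ lies on a special face, which has the same boundary as $f$ by Lemma~\ref{l:short}. This is impossible, as $f$ is not special.

If $f$ has only one segment, then $d(f)=5$, and by $(*)$ it gives at most $\frac12+\frac32+\frac12$.
Otherwise no side is heavy, and we may assume for contradiction that $f$ pays $1$ for each side. Then every $X$-edge of $f$ is a base, and every corner of type $1$ of $f$ is at a thin vertex. In particular, a segment $uyxv$ of length $3$ lies on a special face $uzvxy$. We call the path $uzv$ the \emph{shortcut} of this segment.
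\begin{itemize}
\item Suppose that $f$ has two segments. One of them is $uyxy'v$, where $y$ and $y'$ are thin. The other one has a single side, which is not an $R$-edge by $(*)$. So this segment or its shortcut is a path $vzu$ with $z$ thick. Then $z\notin\{y,y'\}$, and $uyxy'vzu$ is a reduced closed walk of length $6$. This contradicts Lemma~\ref{l:short}.

\item Suppose that $f$ has three segments. Replace each segment of length $3$ by its shortcut, to obtain a closed walk $W$ of length at most $6$. Suppose that $W$ enters and leaves a vertex $u\in R$ by the same edge. Then the corner of $f$ at $u$, together with one or two corners of special faces, goes all the way around $u$. This gives $d(u)\le3$, whereas $d(u)\ge6$. So $W$ is reduced, and it is a $5$-cycle with three vertices in $R$.

A shortcut lies on a $5$-cycle with only two vertices in $R$, so $W$ contains no shortcut by Lemma~\ref{l:short}. Hence $f$ is a $5$-face $wzuvz'$ with $u,v,w\in R$ and $z,z'\in X$. Since $f$ gives $1$ to both $z$ and $z'$, both are locked. Then the adjacent vertices $u$ and $v$ are both in $I_w$, a contradiction.\qedhere
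\end{itemize}
\end{proof}

Let $F$ be the set of faces and let $h$ be the number of components of $H$. Counting corners gives
$\sum_{f\in F}\ell(f)+\sum_{z\in X}(p(z)+g(z))=2|E(H)|$.
Euler's formula, applied to each component, gives $|E(H)|-|F|=n+|X|-2h$. Therefore
\begin{equation}\label{e:euler}
\sum_{f\in F}\omega(f)+\sum_{z\in X}\omega(z)=5\bigl(|E(H)|-|F|-|X|\bigr)=5n-10h\le5n.
\end{equation}
By Lemma~\ref{l:T}, the total weight with the bonuses is at most $6n-1$.
On the other hand, the arcs end with total weight $6n$. By Lemmas~\ref{l:edges}--\ref{l:faces}, and since distinct wheels share no center and no link, the remaining weights have a non-negative sum. This contradiction proves Theorem~\ref{t:main}.

\section{Proof of Theorem~\ref{t:girth}}\label{sec:girth}
Suppose that $G$ is a planar graph with girth at least $7$ that is not $(0,3)$-colorable. We apply the construction of Section~\ref{sec:main}, up to Lemma~\ref{l:point}, with $k=3$. So every vertex of $R$ has one dominating arc and four blocked arcs. There is no wheel, since $G$ has no $5$-cycle.

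This time, let $T$ consist of:
\begin{itemize}
\item for each level vertex, one tied edge joining it to $R$;
\item each $X$-edge whose ends are thin and point to each other;
\item each $R$-edge $uv$ such that both $(u,v)$ and $(v,u)$ are dominating arcs.
\end{itemize}
All these edges are tied. Those of the first kind have an end of degree $1$ in $T$, and the others form a matching. So $T$ is a forest, and $|T|\le n-1$ by (d).

We use the initial weights~\eqref{e:weights}. Each edge of $T$ provides a bonus of $1$, which goes to the level vertex for the first kind and to the edge itself otherwise. The computation~\eqref{e:euler} does not depend on $k$, so the total weight is at most $6n-1$. The weights are moved in three steps.
\begin{enumerate}
\item Every face gives $\frac32$ to each occurrence of an $R$-edge, $1$ to the vertex at each corner of type $2$, and $\frac12$ to each occurrence of an $X$-edge.
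\item If a thin vertex $y$ points to $x$, then the edge $yx$ gives $1$ to $y$.
\item An arc $(v,z)$ receives $2$ if it is dominating and $1$ if it is blocked. It is paid by the vertex $z$ if $z\in X$ and by the edge $vz$ if $z\in R$.
\end{enumerate}

\begin{lemma}\label{l:girth}
Every face, every edge, and every vertex of $X$ has non-negative final weight.
\end{lemma}

\begin{proof}
\leavevmode
\begin{itemize}
\item Let $f$ be a face. We have $d(f)\ge7$, so $\ell(f)\ge3$. Assign the value $1$, $2$, or $3$ to a side according to whether it is an $R$-edge, a corner of type $2$, or an $X$-edge. These values sum to at least $d(f)$, and $f$ pays $2-\frac j2$ for a side of value $j$. So $f$ gives at most $2\ell(f)-\frac72\le\frac52(\ell(f)-2)$.

\item An $R$-edge receives $3$. It gives at most $3$ unless it carries two dominating arcs, in which case it gives $4$ and has a bonus. An $X$-edge receives $1$. It gives at most $1$ unless its ends are thin and point to each other, in which case it gives $2$ and has a bonus.

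\item A thin vertex gives at most $1$, and it receives $1$ whenever it does so, by Lemma~\ref{l:point}(i).

\item Let $z$ be thick, with $p=p(z)$ and $g=g(z)$. After Step~1 it has at least $p+\frac52(p-2)+\frac32g$, which is at least $2p-1$ unless $(p,g)=(2,0)$. By (a), at most $p-1$ dominating arcs enter $z$, so $z$ gives at most $2p-1$.

If $(p,g)=(2,0)$, then $z$ has at least $2$. It gives $3$ only if it is entered by a dominating arc $(v,z)$ and by a blocked arc $(u,z)$. The blocker of the latter must be $v$, so $s(v)=s(z)$. Thus $z$ is level and has a bonus.\qedhere
\end{itemize}
\end{proof}

The arcs end with total weight $(2+4)n=6n$. By Lemma~\ref{l:girth}, the total weight is at least $6n$, a contradiction. Theorem~\ref{t:girth} follows.

\medskip
In both proofs, planarity serves only to provide an embedding of each component of $H$ and the upper bound $5n$ in~\eqref{e:euler}. This bound remains valid for cellular embeddings in surfaces of non-negative Euler characteristic. Hence Theorems~\ref{t:main} and~\ref{t:girth} also hold for graphs that embed in the projective plane, the torus, or the Klein bottle.

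\end{document}
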